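# Excision along tori in Heegaard Floer theory with arbitrary twisted coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_2$ be obtained from a balanced sutured manifold $M_1$ by excision along two tori. For twisted coefficients in any commutative ring of characteristic two, we construct chain maps in both directions between the sutured Floer complexes of $M_1$ and $M_2$. Both composites are homotopic to $(1+t)^4$, where $t$ is the twisting of either torus. So excision is a homotopy equivalence whenever $1+t$ is invertible, and this hypothesis cannot be weakened. Otherwise its failure is bounded independently of the manifolds and the gluing map. This extends Bagherifard's theorem for closed manifolds with Novikov coefficients. As applications, we obtain a formula for cutting along a single torus, and we compute the twisted Floer homology of closed manifolds glued from alternating link exteriors.

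## 1 Introduction

Excision cuts a 3-manifold along two surfaces and reglues the four resulting boundary components in the other order. We use the following version. Let $(M_1,\gamma)$ be a balanced sutured manifold, possibly disconnected. Let $T_1,T_2$ be disjoint oriented tori in its interior, and let $h:T_1\to T_2$ be an orientation-preserving diffeomorphism. Cutting along $T_1\cup T_2$ gives a manifold $M'$. Use $h$ to glue the positive side of each torus to the negative side of the other, and call the result $(M_2,\gamma)$.

We assume that $M_2$ is balanced and that every component of $M'$ meets $\partial M_1$. The tori may be separating. A closed manifold is brought into this setting by removing a ball from each component of the cut-open manifold.

Floer proved excision along tori in instanton homology (see [BD]). Kronheimer and Mrowka treated higher genus. They also treated tori in monopole homology with local coefficients, under an invertibility hypothesis on the coefficient ring [KM, Theorems 3.1 and 3.2]. In Heegaard Floer theory, genus at least two is due to Ye [Y, Theorem A.1.30]. In genus one, Ai and Peters [AP] computed the homology of torus bundles over the universal Novikov field $\Lambda$, and Bagherifard used this to prove the following.

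**Theorem 1.1** ([B, Theorem 1.2]). *Let the closed manifolds $Y_1,Y_2$ be related by excision along non-separating tori, with each component of $Y_1$ containing one of the tori. Suppose that $\omega_i\in H^2(Y_i;\mathbb R)$ agree on the cut-open manifold and are nonzero on the tori. Then $\underline{HF}^+(Y_1;\Lambda_{\omega_1})\cong\underline{HF}^+(Y_2;\Lambda_{\omega_2})$, by a cobordism map.*

We allow any coefficient ring of characteristic two, and we drop the nonvanishing hypothesis. For a commutative $\mathbb F_2$-algebra $R$ and a class $\omega\in H^2(M;R^\times)$, write $\underline{SFC}(M,\gamma;R_\omega)$ for the twisted sutured Floer complex. Our main theorem is:

**Theorem 1.2.** *Let $M_2$ be obtained from $M_1$ as above. Let $R$ be any commutative $\mathbb F_2$-algebra, and let $\omega_i\in H^2(M_i;R^\times)$ have the same restriction to $M'$. Put $t=\omega_1(T_1)=\omega_1(T_2)$. There are $R$-linear chain maps*
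$$\Phi:\underline{SFC}(M_1,\gamma;R_{\omega_1})\rightleftarrows\underline{SFC}(M_2,\gamma;R_{\omega_2}):\Psi$$
*with $\Psi\Phi\simeq(1+t)^4$ and $\Phi\Psi\simeq(1+t)^4$. In particular, the two complexes are homotopy equivalent if $1+t$ is a unit.*

The last assertion fails for every pair $(R,t)$ in which $1+t$ is not a unit, and the exponent $4$ cannot be lowered below $2$ (Proposition 4.2). We do not know whether $4$ is optimal. Our maps are constructed algebraically, and we do not claim that they are cobordism maps.

Theorem 1.2 applies to group rings, where $1+t$ is not invertible. We know of no earlier excision theorem for such coefficients. Here is the simplest case.

**Corollary 1.3.** *Suppose that $R=\mathbb F_2[t^{\pm1}]$. The modules $\underline{SFH}(M_i,\gamma;R_{\omega_i})$ have the same rank, and the same $p$-primary torsion for every prime $p\ne1+t$. For each module, list in decreasing order the exponents $k$ of its summands $R/(1+t)^k$, followed by zeros. Corresponding entries of the two lists differ by at most $4$.*

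From now on $\mathbb K$ is a field of characteristic two. The group $\underline{HF}^+$ of a disconnected manifold means the tensor product over $\mathbb K$ of the groups of its components. The case $\mathbb K=\Lambda$ of the next corollary gives the isomorphism in Theorem 1.1.

**Corollary 1.4.** *Let $Y_1,Y_2$ be as in Theorem 1.1. If $\omega_i\in H^2(Y_i;\mathbb K^\times)$ agree on the cut-open manifold and $\omega_1(T_1)\neq1$, then $\underline{HF}^+(Y_1;\mathbb K_{\omega_1})\cong\underline{HF}^+(Y_2;\mathbb K_{\omega_2})$.*

Because sutures are allowed, we can also cut along a single torus without regluing.

**Corollary 1.5.** *Let $T$ be a torus in the interior of a balanced sutured manifold $(M,\gamma)$, and suppose that $\omega\in H^2(M;\mathbb K^\times)$ has $\omega(T)\ne1$. Cut along $T$, and put two parallel essential sutures, of any slope, on each new boundary torus. If the result $(M_T,\gamma_T)$ is balanced, then*
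$$\dim\underline{SFH}(M_T,\gamma_T;\mathbb K_\omega)=4\dim\underline{SFH}(M,\gamma;\mathbb K_\omega).$$

Apply this to boundary-parallel tori in a link exterior. It shows that if $\omega\neq 1$ on every boundary torus, the dimension of twisted link Floer homology depends only on the exterior and on $\omega$. For closed manifolds we get a product formula.

**Corollary 1.6.** *Let disjoint tori $T_1,\dots,T_n$, $n\geq1$, cut a closed connected manifold $Y$ into pieces $X_1,\dots,X_k$. Let $\gamma_i$ consist of two parallel essential sutures on each component of $\partial X_i$. If $\omega\in H^2(Y;\mathbb K^\times)$ has $\omega(T_j)\ne1$ for all $j$, then*
$$\dim\underline{HF}^+(Y;\mathbb K_\omega)=4^{-n}\prod_i\dim\underline{SFH}(X_i,\gamma_i;\mathbb K_\omega).$$
*Suppose in particular that each $X_i$ is the exterior of a non-split alternating link $L_i\subset S^3$, and that $\omega\in H^2(Y;\mathbb R)$ is nonzero on every $T_j$. Then, for any gluing maps,*
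$$\dim\underline{HF}^+(Y;\Lambda_\omega)=\prod_i\frac{\det L_i}{2}.$$

Such a real class exists exactly when every $T_j$ is non-separating. With $(2,2m)$ torus links as pieces, this recovers the dimensions $|m|$ and $|mn|$ computed in [B, Section 4].

The proof of Theorem 1.2 is local. We compute the twisted bordered-sutured bimodule of $T^2\times I$. After $1+t$ is inverted, it becomes the tensor product of a module for the left boundary with a module for the right boundary. Excision then permutes tensor factors, and we bound the pole of this permutation at $t=1$.

Our Heegaard diagram is a form of the self-gluing diagram of Lipshitz and Treumann [LT, Section 4.4], whose untwisted bimodule was computed by Hanselman [H, Section 4]. The new ingredients are the dependence on $t$, the factorization and the pole estimate. In the language of [HRW], each factor is a small loop around the puncture with a rank one local system.

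*Outline of the paper.* Section 2 reviews twisted sutured and bordered-sutured Floer theory. Section 3 computes the bimodule and proves Theorem 1.2. Section 4 proves the corollaries and discusses sharpness.

## 2 Background on twisted bordered-sutured Floer theory

### 2.1 Twisted complexes

Take an admissible diagram for a balanced sutured manifold $(M,\gamma)$ [J]. Its periodic domains form a direct summand, isomorphic to $H_2(M)$, of the free abelian group on the regions that miss the sutures. So $\omega\in H^2(M;R^\times)$ extends to a multiplicative weight $w(D)\in R^\times$ on all domains. The complex $\underline{SFC}(M,\gamma;R_\omega)$ counts each holomorphic disk with the weight of its domain. It is the totally twisted complex tensored with $R$.

Disjoint unions give tensor products. Removing a ball, and putting one suture on its boundary, replaces the complex by two copies of itself (see [AL, Theorem 4.13]). A closed connected manifold with one ball removed gives $\widehat{\underline{CF}}$. A real class gives a class with values in $\Lambda^\times$ by exponentiation.

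### 2.2 The torus algebra

The algebra of a punctured torus has summands with zero, one and two strands. The one-strand summand $\mathcal A$ has zero differential and idempotents $\iota_0,\iota_1$. It is generated by $\rho_1,\rho_3\in\iota_0\mathcal A\iota_1$ and $\rho_2\in\iota_1\mathcal A\iota_0$, subject to $\rho_2\rho_1=\rho_3\rho_2=0$. The nonzero products are $\rho_{12},\rho_{23},\rho_{123}$. In a second copy of $\mathcal A$ we write $\sigma$ for $\rho$.

We regard a type D structure as a differential module with a chosen set of generators. For a scalar $s$, let $P_s$ be the type D structure with generators $p_4,p_2$ in the idempotent $\iota_0$, generators $p_3,p_1$ in the idempotent $\iota_1$, and differential
$$p_4\mapsto\rho_3p_3+s\rho_{123}p_1,\qquad p_3\mapsto\rho_2p_2,\qquad p_2\mapsto\rho_1p_1 .$$
Let $Q_s$ be the same structure over the second copy, with generators $q_k$. Let $\theta_P$ be the endomorphism $p_4\mapsto\rho_{123}p_1$, and define $\theta_Q$ in the same way.

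**Lemma 2.1.** *The homology of $\operatorname{End}(P_0)$ has basis $1,\theta_P$.*

*Proof.* The module $P_0$ is a projective resolution of the module with basis $p_1,\rho_3p_1,\rho_{23}p_1,\rho_{123}p_1$. The complex of maps from $P_0$ to this module has dimension eight. Its differential is
$$(p_1\mapsto\rho_{23}p_1)\to(p_2\mapsto\rho_{123}p_1),\quad(p_2\mapsto\rho_3p_1)\to(p_3\mapsto\rho_{23}p_1),\quad(p_3\mapsto p_1)\to(p_4\mapsto\rho_3p_1).$$
The two remaining basis elements represent $1$ and $\theta_P$. ∎

### 2.3 Pairing

Let $X$ be a bordered-sutured manifold with bordered boundary $F$. The periodic domains of a diagram for $X$ form the group $H_2(X,F)$. So a class in $H^2(X,F;R^\times)$ twists Zarev's modules by weights as above. We use the twisted form of Zarev's pairing theorem [Z, Theorem 7.16]; see [AL, Theorem 4.9] and [LOT1, Theorem 9.44].

**Theorem 2.2.** *Let $(M,\gamma)=X\cup_FX'$, and let $\tilde\omega\in H^2(M,F;R^\times)$ be a lift of $\omega$. Then*
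$$\underline{SFC}(M,\gamma;R_\omega)\simeq\widehat{\underline{BSA}}(X;R_{\tilde\omega})\boxtimes_R\widehat{\underline{BSD}}(X';R_{\tilde\omega}).$$
*Here the first module is computed from an admissible diagram and the second from a provincially admissible one.*

Box tensor product with a fixed bounded module is an $R$-linear functor on homotopy categories. The type D structure of a disjoint union is the tensor product of the type D structures of the pieces.

## 3 Proof of Theorem 1.2

### 3.1 A diagram for the thickened torus

Subscripts of $O,p,q$ are taken modulo $4$. Subscripts of curves, and of $l,r,a,b$, are taken modulo $2$.

Take four rectangles $O_k=[0,3]\times[k,k+1]$. Glue the top edge of $O_{k-1}$, by vertical translation, to the bottom edge of $O_k$ over $[0,1]\cup[2,3]$, and to the bottom edge of $O_{k+2}$ over $[1,2]$. The result is a surface of genus two with two boundary circles. The horizontal edges at heights of parity $m$ form an arc $\alpha_m^L$ over $[0,1]$, a circle $\beta_m$ over $[1,2]$, and an arc $\alpha^R_m$ over $[2,3]$. This is the standard diagram for the identity map of the torus [LOT2, Section 10].

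Add the circle $\beta_*$ at abscissa $1/2$ and the circle $\alpha_*$ at abscissa $3/2$. Inside $O_0$, push a finger of $\beta_*$ to the right across $\alpha_*$. This creates an upper intersection point $v^+$ and a lower one $v^-$. Declare the two vertical sides of $O_0$ to be sutures.

The circles $\alpha_*$ and $\beta_*$ fill in the tunnel of the identity cobordism. The diagram therefore represents $N=T^2\times I$, in which each boundary torus is the union of a bordered punctured torus and a disk containing one suture arc.

Put $l_m=\alpha_m^L\cap\beta_m$ and $r_m=\alpha_m^R\cap\beta_m$. Let $p_k$ be the point of $\beta_*$ at height $k$. Label the points $q_k\in\alpha_*\cap\beta_k$ so that $\alpha_*$ crosses $O_k$ from $q_{-k}$ at the bottom to $q_{1-k}$ at the top. The regions that miss the sutures are the following, where $k=1,2,3$.

| Region | Initial corners | Terminal corners | Chord |
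|---|---|---|---|
| $A_k$, left rectangle of $O_k$ | $p_{k+1}$ | $p_k$ | $\rho_k$ |
| $C_k$, middle hexagon of $O_k$ | $p_k,\ q_{-k},\ l_{k+1}$ | $p_{k+1},\ q_{1-k},\ l_k$ | |
| $E_k$, right hexagon of $O_{4-k}$ | $q_{k+1},\ r_k$ | $q_k,\ r_{k+1}$ | $\sigma_k$ |
| $C^+$, rectangle above the finger | $v^+,\ l_1$ | $p_1,\ q_1$ | |
| $C^-$, rectangle below the finger | $p_4,\ q_4$ | $v^-,\ l_0$ | |
| $B$, bigon at the fingertip | $v^+$ | $v^-$ | |

The periodic domains have basis
$$\mathcal P=C_1+C_2+C_3+C^++C^--B,\qquad O_1+O_2,\qquad O_2+O_3 .$$
The domain $\mathcal P$ represents the torus and generates the provincial periodic domains. So the diagram is provincially admissible.

Give $B,A_1,A_3$ the weights $t,x,y$, and give all other regions weight $1$. Every twisting of $N$ arises by specializing these weights. Let $\mathcal N(t,x,y)$ be the resulting type D structure over $S=\mathbb F_2[t^{\pm1},x^{\pm1},y^{\pm1}]$, with differential $\delta$. Until Lemma 3.5 we set $x=y=1$.

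The only holomorphic curves we count are those whose domain is a single region or one of the octagons $O_1,O_2,O_3$. These are embedded polygons with convex corners, and each has count one.

Call the summand with one occupied arc on each side the *middle summand*. Its generators are
$$g_{jk}=\{p_j,q_k,r_{k+1}\}\quad(1\le j,k\le4),\qquad a_m=\{v^+,l_m,r_{m+1}\},\qquad b_m=\{v^-,l_m,r_{m+1}\}.$$
The idempotent of $g_{jk}$ is that of $p_j\otimes q_k\in P_0\otimes Q_0$. The idempotent of $a_m$ and $b_m$ is $\iota_m\otimes\iota_m$. Let $V$ be the span of the $g_{jk}$.

Put $\zeta=\sqrt{-1}$. Define the *position* of $p_k,q_k,v^\pm,l_m,r_m$ to be $\zeta^k,\zeta^{1-k},1+\zeta,0,0$, respectively. Set
$$\operatorname{pos}\rho_k=\operatorname{pos}p_{k+1}-\operatorname{pos}p_k,\qquad\operatorname{pos}\sigma_k=\operatorname{pos}q_{k+1}-\operatorname{pos}q_k,$$
and extend additively to generators and to products. Define the *parity* of $g_{jk},a_m,b_m$ to be $j+k,\ m,\ m+1$, respectively. Algebra elements are even.

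**Lemma 3.1.**

1. *The differential preserves position.*
2. *In the middle summand, there are no arrows from a $b$ to an $a$ or a $g$, and none from a $g$ to an $a$. The region $B$ occurs only in arrows from an $a$ to a $b$. The regions $C^\pm$ do not occur in arrows between two $a$'s, two $g$'s or two $b$'s.*
3. *In the middle summand, the differential reverses parity.*

*Proof.* (1) In each row of the table, the position of the initial corners equals that of the terminal corners plus that of the chord.

(2) Let $D$ be a nonnegative domain from $\mathbf x$ to $\mathbf y$. Two of the four quadrants at $v^\pm$ lie in regions that meet the sutures. Hence
$$n_{C^+}(D)+n_B(D)=[v^+\in\mathbf x]-[v^+\in\mathbf y],\qquad n_{C^-}(D)+n_B(D)=[v^-\in\mathbf y]-[v^-\in\mathbf x].$$
All the claims follow from these equations.

(3) We use the refined grading [LOT1, Chapter 10], [Z, Section 6]. The commutator subgroup of the grading group is generated by $\lambda^2$, where $\lambda$ is the distinguished central element. In the abelianization, divide the grading of a domain by the gradings of the chords $\rho_k,\sigma_k$ in its boundary. The resulting invariant is multiplicative under concatenation. It equals $\lambda$ on every domain contributing to $\delta$, and it equals $\lambda^{\operatorname{ind}D}$ on a provincial domain $D$.

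Every domain between middle generators is a concatenation of the polygons $A_k,E_k,C^\pm,B,O_k$, the domain $\mathcal P$, and their inverses. Indeed, the polygons connect all twenty generators, and $O_1+O_2,\ O_2+O_3,\ \mathcal P$ generate the periodic domains at $a_0$. Each polygon reverses parity, and $\mathcal P$ has index $-2+2=0$ at $a_0$. Since $\lambda$ has order two in the abelianization, every contributing domain reverses parity. ∎

**Lemma 3.2.** *The other two summands of $\mathcal N(t,1,1)$ are contractible.*

*Proof.* It suffices to cancel all generators along provincial arrows.

If no left arc is occupied, the generators are $\{v^\pm,r_0,r_1\}$. The nonnegative provincial domains between them are $B$ and $B+\mathcal P$. The second has index $-3/2+1/2=-1$, so the two generators cancel.

If both left arcs are occupied, the generators are $z^\pm=\{v^\pm,l_0,l_1\}$ and $g'_{jk}=\{p_j,q_k,l_{k+1}\}$ with $j\equiv k\pmod2$. Three positions contain two generators each, and these pairs cancel along $C_1,C_2,C_3$. The remaining position contains $z^\pm,g'_{11},g'_{44}$. The region $C^-$ gives $g'_{44}\to z^-$, and $C^+$ gives $z^+\to g'_{11}$. There is no nonnegative provincial domain from $g'_{44}$ to $g'_{11}$, so these two pairs cancel as well. ∎

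### 3.2 The bimodule

**Proposition 3.3.** *There are $s,s',c\in\mathbb F_2$ with the following property. Put $u=t+c$ and $\kappa=\rho_1\sigma_3+\rho_3\sigma_1+(s+s')\rho_{123}\sigma_{123}$. After a change of basis, the middle summand is given by*
$$\delta a_0=\kappa a_1+f(a_0)+ub_0,\qquad\delta a_1=\rho_2\sigma_2a_0+f(a_1)+ub_1,$$
$$\delta|_V=d+f^*,\qquad\delta b_0=\kappa b_1,\qquad\delta b_1=\rho_2\sigma_2b_0.$$
*Here $(V,d)=P_s\otimes Q_{s'}$ with $g_{jk}=p_j\otimes q_k$, and*
$$f(a_0)=\rho_3g_{12}+\sigma_3g_{21}+\rho_{123}g_{14}+\sigma_{123}g_{41},\qquad f(a_1)=g_{11}+\rho_{23}g_{13}+\sigma_{23}g_{31}.$$
*The nonzero values of $f^*$ are*
$$g_{44}\mapsto b_0,\quad g_{42}\mapsto\rho_{12}b_0,\quad g_{24}\mapsto\sigma_{12}b_0,$$
$$g_{43}\mapsto\rho_1b_1,\quad g_{34}\mapsto\sigma_1b_1,\quad g_{41}\mapsto\rho_{123}b_1,\quad g_{14}\mapsto\sigma_{123}b_1.$$

We will see at the end of this section that $c=1$.

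*Proof.* Write $d$, $f$, $f^*$ for the components of $\delta$ from $V$ to $V$, from the $a$'s to $V$, and from $V$ to the $b$'s. By Lemma 3.1(2), their coefficients do not involve $t$, and $d^2=0$. The regions $C^+$ and $C^-$ show that $g_{11}$ has coefficient $1$ in $f(a_1)$, and that $b_0$ has coefficient $1$ in $f^*(g_{44})$. Every change of basis below is defined over $\mathbb F_2$ and preserves position and parity.

*Step 1: arrows among the $a$'s and $b$'s.* These generators all have the same position. The coefficients of position zero that are compatible with their idempotents are
$$1,\quad\rho_1\sigma_3,\quad\rho_3\sigma_1,\quad\rho_{123}\sigma_{123},\quad\rho_2\sigma_2.$$
By parity, the only arrows from an $a$ to a $b$ are $a_m\to b_m$. Their domains are $B$ and $B+\mathcal P$, so the coefficient is $t+c_m$ for some $c_m\in\mathbb F_2$.

The octagons give $a_1\to\rho_2\sigma_2a_0$ and $a_0\to(\rho_1\sigma_3+\rho_3\sigma_1)a_1$. The only other possible arrow among the $a$'s is $a_0\to\kappa_0\rho_{123}\sigma_{123}a_1$, with $\kappa_0\in\mathbb F_2$. The same holds for the $b$'s.

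*Step 2: the component $d$.* Give the map $g_{jk}\mapsto\mu\nu\,g_{j'k'}$ the degree $2|\mu|+|\nu|+j'-j$, where $|\mu|$ and $|\nu|$ are the lengths of the left and right algebra elements. This grades the finite-dimensional algebra $\operatorname{End}(V)$.

For a domain contributing such a term, the corner conditions at the points $p_i$ give
$$n_{C_i}-n_{A_i}=[j\le i]-[j'\le i].$$
So the degree of the term is the sum of the multiplicities of the domain. The single regions $A_i$ and $E_i$ give the differential $d_0$ of $P_0\otimes Q_0$, and no $C_i$ connects two of the $g_{jk}$. Hence $d$ is $d_0$ plus terms of degree at least $2$.

By Lemma 2.1, the homology of $(\operatorname{End}(V),[d_0,\cdot\,])$ has basis $1,\theta_P,\theta_Q,\theta_P\theta_Q$. Its odd part is spanned by $\theta_P$ and $\theta_Q$, which have degree $3$.

Suppose that $d=d_0+\theta+d_m+(\text{higher terms})$. Here $\theta$ is a combination of $\theta_P$ and $\theta_Q$, equal to zero if $m\le3$, and $d_m$ has degree $m\ge2$. Since $(d_0+\theta)^2=0$, the equation $d^2=0$ gives $[d_0,d_m]=0$. Therefore $d_m=[d_0,\psi]+\theta'$, where $\theta'$ is another such combination, and $\psi$ is even, preserves position and has degree $m-1$. The map $\psi$ is nilpotent, and conjugation by $1+\psi$ replaces $d_m$ by $\theta'$. After finitely many steps, $d=d_0+s\theta_P+s'\theta_Q$.

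No other generator of $V$ has the position and idempotent of $g_{11}$, or those of $g_{44}$. So the two unit coefficients noted at the start are unchanged.

*Step 3: the component $f$.* The monomials of $P_0$ have the following positions.

| Left idempotent | Positions and monomials |
|---|---|
| $\iota_0$ | $1$: $p_4,\rho_3p_3,\rho_{123}p_1$; $\quad-1$: $p_2,\rho_1p_1$; $\quad1+2\zeta$: $\rho_3p_1$; $\quad-1-2\zeta$: $\rho_1p_3,\rho_{12}p_2$; $\quad1-2\zeta$: $\rho_{12}p_4,\rho_{123}p_3$ |
| $\iota_1$ | $\zeta$: $p_1$; $\quad-\zeta$: $p_3,\rho_2p_2$; $\quad2-\zeta$: $\rho_2p_4,\rho_{23}p_3$; $\quad2+\zeta$: $\rho_{23}p_1$ |

The positions in $Q_0$ are obtained by applying $z\mapsto\zeta\bar z$. Every term of $f(a_m)$ has position $1+\zeta$ and parity $m+1$. Hence
$$f(a_0)=\lambda_1\rho_3g_{34}+\lambda_2\sigma_3g_{43}+\lambda_3\rho_3g_{12}+\lambda_4\sigma_3g_{21}+\lambda_5\rho_{123}g_{14}+\lambda_6\sigma_{123}g_{41},$$
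$$f(a_1)=g_{11}+\lambda_7\rho_{23}g_{13}+\lambda_8\sigma_{23}g_{31}+\lambda_9\rho_2\sigma_2g_{44}+\lambda_{10}\rho_{23}\sigma_{23}g_{33},$$
with $\lambda_i\in\mathbb F_2$. Replacing $a_0$ by $a_0+\lambda_1g_{44}$ and $a_1$ by $a_1+\lambda_{10}\rho_{23}\sigma_2g_{34}$, we may assume that $\lambda_1=\lambda_{10}=0$.

The equation $\delta^2=0$ gives
$$df(a_0)=(\rho_1\sigma_3+\rho_3\sigma_1+\kappa_0\rho_{123}\sigma_{123})f(a_1),\qquad df(a_1)=\rho_2\sigma_2f(a_0).$$
In the first equation, the coefficients of $\rho_3\sigma_3g_{33}$, $\rho_3\sigma_1g_{11}$ and $\rho_1\sigma_3g_{11}$ give $\lambda_2=0$ and $\lambda_3=\lambda_4=1$. The second equation then gives $\lambda_7=\lambda_8=1$ and $\lambda_9=0$. The remaining terms of the first give $\lambda_5=\lambda_6=1$ and $\kappa_0=s+s'$.

*Step 4: the component $f^*$.* Reverse all arrows and make the substitutions
$$g_{jk}\leftrightarrow g_{5-j,5-k},\qquad a_m\leftrightarrow b_{1-m},\qquad\rho_k\leftrightarrow\rho_{4-k},\qquad\sigma_k\leftrightarrow\sigma_{4-k},$$
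extending the last two as anti-automorphisms. This preserves $P_s\otimes Q_{s'}$ and all the constraints used in Step 3. So Step 3 also determines $f^*$ and $\delta b_0$, after changes of basis that affect neither $d$ nor $f$.

By position and parity, the arrows from the $a$'s to the $b$'s still have the form found in Step 1, possibly with new constants $c_m$. The formulas give $f^*f=0$. So the coefficient of $\rho_2\sigma_2b_0$ in $\delta^2a_1$ shows that $c_0=c_1$. ∎

### 3.3 Factorization and the pole estimate

Let $\Pi=P_{s+1/u}\otimes Q_{s'+1/u}$, a type D structure over $S[1/u]$ with generators $g_{jk}$. The *mirror* of a formula is obtained by exchanging $\rho$ with $\sigma$ and transposing subscripts. Define elements of $\Pi$ by
$$\begin{aligned}
e_{44}&=ug_{44},\qquad e_{43}=g_{43}+u^{-1}g_{21},\qquad e_{41}=g_{41}+u^{-1}\rho_{12}\sigma_{23}g_{41},\\
e_{42}&=g_{42}+\rho_{12}g_{44}+u^{-1}\rho_1\sigma_3g_{31},\\
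e_{11}&=u^{-1}(g_{11}+\rho_{23}g_{13}+\sigma_{23}g_{31})+\rho_2\sigma_2g_{44},
\end{aligned}\tag{1}$$
by the mirrors of these formulas, and by $e_{jk}=g_{jk}$ in all other cases. These elements form a basis of $\Pi$, because
$$\begin{aligned}
g_{44}&=u^{-1}e_{44},\qquad g_{43}=e_{43}+u^{-1}e_{21},\qquad g_{41}=e_{41}+u^{-1}\rho_{12}\sigma_{23}e_{41},\\
g_{42}&=e_{42}+u^{-1}(\rho_{12}e_{44}+\rho_1\sigma_3e_{31}),\\
g_{11}&=ue_{11}+\rho_{23}e_{13}+\sigma_{23}e_{31}+\rho_2\sigma_2e_{44}.
\end{aligned}\tag{2}$$
Let $\mathcal L\subset\Pi$ be their span over $\mathcal A\otimes\mathcal A\otimes S$. Thus $u$ is not inverted in $\mathcal L$.

**Proposition 3.4.** *The submodule $\mathcal L$ is closed under the differential and is homotopy equivalent to $\mathcal N(t,1,1)$ over $S$.*

*Proof.* By Lemma 3.2, we may work in the middle summand. Let $ff^*$ be the endomorphism of $V$ obtained by identifying $b_m$ with $a_m$. Then
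$$a_m\mapsto0,\qquad g_{jk}\mapsto g_{jk},\qquad b_m\mapsto u^{-1}f(a_m)$$
defines a chain map $\pi_0$ to $(V[1/u],\,d+u^{-1}ff^*)$.

Let $K$ be the endomorphism of $V$ whose nonzero values are
$$g_{43}\mapsto g_{21},\qquad g_{42}\mapsto\rho_1\sigma_3g_{31},\qquad g_{41}\mapsto\rho_{12}\sigma_{23}g_{41}$$
and their mirrors. Put $\theta=\theta_P+\theta_Q$. Both $[d,K]$ and $ff^*+\theta$ have as their nonzero values
$$g_{44}\mapsto\rho_3g_{12}+\sigma_3g_{21},\qquad g_{43}\mapsto\rho_1g_{11}+\rho_1\sigma_{23}g_{31},$$
$$g_{42}\mapsto\rho_{12}\sigma_3g_{21}+\rho_{12}\sigma_{123}g_{41},\qquad g_{41}\mapsto\rho_{123}\sigma_{23}g_{31},$$
and their mirrors. Also $Kf=0$ and $\theta K=0$. It follows that
$$(1+u^{-1}K)(d+u^{-1}ff^*)=(d+u^{-1}\theta)(1+u^{-1}K).$$
So $\pi=(1+u^{-1}K)\pi_0$ is a chain map to $\Pi$.

Now work over $S$, and cancel the arrows $g_{44}\to b_0$ and $a_1\to g_{11}$. This gives a type D structure with sixteen generators, and a homotopy equivalence $\iota$ from it to the middle summand. Modulo multiples of $a_1$, the map $\iota$ is given by
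$$a_0\mapsto a_0+ug_{44},\quad b_1\mapsto b_1+\rho_2\sigma_2g_{44},\quad g_{42}\mapsto g_{42}+\rho_{12}g_{44},\quad g_{24}\mapsto g_{24}+\sigma_{12}g_{44},$$
and it fixes the other generators. Thus $\pi\iota$ sends $a_0$ to $e_{44}$, sends $b_1$ to $e_{11}$, and sends each remaining $g_{jk}$ to $e_{jk}$. It is therefore an isomorphism onto $\mathcal L$. ∎

**Lemma 3.5.** *The structure $\mathcal N(t,x,y)$ is homotopy equivalent to $J(\mathcal L)\subset\Pi$, where $J$ is a map that multiplies each monomial by a unit of $S$.*

*Proof.* The weights $x,y$ change the coefficients of $\delta$ by the automorphism $\chi$ of $\mathcal A\otimes S$ with $\rho_1\mapsto x\rho_1$, $\rho_2\mapsto\rho_2$ and $\rho_3\mapsto y\rho_3$. Let $J$ be the $\chi$-semilinear map that multiplies $p_4,p_3,p_2,p_1$ by $1,y^{-1},y^{-1},(xy)^{-1}$ and fixes the second factor. It commutes with the differential of $\Pi$. So the matrix of the differential in the basis $J(e_{jk})$ is obtained by applying $\chi$ to its matrix in the basis $e_{jk}$. ∎

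Take four such submodules $\mathcal L_1,\dots,\mathcal L_4$, with the same variable $t$ and independent variables $x_i,y_i$. Let $\mathsf s$ be the involution of $\Pi\otimes\Pi$ that exchanges the two $Q$ factors, together with their algebra coefficients. It commutes with the differential.

**Lemma 3.6.** *We have $u^2\mathsf s(\mathcal L_1\otimes\mathcal L_2)\subset\mathcal L_3\otimes\mathcal L_4$.*

*Proof.* We argue one monomial at a time, so the units of Lemma 3.5 play no role. We write $\mathcal L$ for each of the four submodules.

Consider a monomial $\xi\otimes\eta$, where $\xi=\mu p_j$ and $\eta=\nu q_k$. Call $\rho_3p_1$, $\rho_{23}p_1$ and their mirrors *inert*. The formulas (2) and the relations in $\mathcal A$ give the following facts, together with their mirrors.

* (i) The element $u\,\xi\otimes\eta$ always lies in $\mathcal L$.
* (ii) If $j,k\le3$, or if one factor is inert, then $\xi\otimes\eta\in\mathcal L$.
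* (iii) If $\xi\in\{\rho_2p_4,\rho_{12}p_4\}$ and $k\le2$, then $\xi\otimes\eta\in\mathcal L$.
* (iv) If both factors are inert, then $\xi\otimes\eta\in u\mathcal L$.

By (1), each basis element of $\mathcal L$ is a sum of terms $u^{-m}\xi\otimes\eta$ with $|m|\le1$. The monomial $p_4\otimes q_4$, with trivial algebra coefficient, occurs only with $m=-1$. The monomials with $m=1$ are $g_{11},g_{12},g_{21}$, together with
$$\rho_1p_3\otimes\sigma_3q_1,\qquad p_3\otimes\sigma_{23}q_1,\qquad\rho_{12}p_4\otimes\sigma_{23}q_1$$
and their mirrors. Each of the last six has an inert factor.

The map $\mathsf s$ sends a product of two terms to
$$u^{-m-m'}(\xi\otimes\eta')\otimes(\xi'\otimes\eta).$$
We must show that this lies in $u^{-2}\mathcal L\otimes\mathcal L$. If $m+m'\le0$, this follows from (i).

Suppose that $m=1$ and $m'=0$; the reverse case is symmetric. By (i), it is enough that one of the two new monomials lies in $\mathcal L$. If $\xi$ or $\eta$ is inert, this follows from (ii). Otherwise $\xi\in\{p_1,p_2\}$ and $\eta\in\{q_1,q_2\}$. By (ii) and (iii), both new monomials can lie outside $\mathcal L$ only if $\xi'=p_4$ and $\eta'=q_4$. This is impossible when $m'=0$.

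Suppose finally that $m=m'=1$. If both new monomials lie in $\mathcal L$, we are done. Otherwise (ii) lets us assume, by symmetry, that $\xi=\rho_{12}p_4$ and $\xi\otimes\eta'\notin\mathcal L$. Then $\eta$ is inert. By (iii), $\eta'$ has subscript $3$ or $4$, so the list above shows that $\xi'$ is inert. Now (iv) gives $\xi'\otimes\eta\in u\mathcal L$, and (i) gives $\xi\otimes\eta'\in u^{-1}\mathcal L$. ∎

*Proof of Theorem 1.2.* Identify a collar of $T_1$ with $N$, and use $h$ to identify a collar of $T_2$ with a second copy of $N$. In the complement of the collars, choose four disjoint arcs joining the four sutured disks of $N\sqcup N$ to points of $\gamma$. Such arcs exist because every component of $M'$ meets $\partial M_1$.

Remove the collars and neighborhoods of the arcs, and extend the sutures along the resulting tunnels. This gives a bordered-sutured manifold $X$ whose bordered boundary $F$ consists of four punctured tori. Gluing $N\sqcup N$ back to $X$ gives $(M_1,\gamma)$, since the tunnels are then finger moves of the boundary. Gluing it with the two right-hand ends interchanged gives $(M_2,\gamma)$.

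Since $H^2(F;R^\times)=0$, each $\omega_i$ lifts to
$$H^2(M_i,F;R^\times)=H^2(X,F;R^\times)\oplus H^2(N\sqcup N,F;R^\times).$$
The classes $\omega_1$ and $\omega_2$ agree on $X$. So the first components of their lifts differ by the coboundary of a class in $H^1(F;R^\times)$. Changing one lift by this coboundary makes the first components equal. Let $\mathcal X$ be the type A module of $X$ twisted by this common class, computed from an admissible diagram.

The second components are realized by weights $(t^{\pm1},x_i,y_i)$, $i=1,\dots,4$, on the four copies of $N$ in $M_1$ and $M_2$. The sign is the same for all four copies. Specialize the variables to these values. Theorem 2.2 and Lemma 3.5 give
$$\underline{SFC}(M_1,\gamma;R_{\omega_1})\simeq\mathcal X\boxtimes(\mathcal L_1\otimes\mathcal L_2),\qquad\underline{SFC}(M_2,\gamma;R_{\omega_2})\simeq\mathcal X\boxtimes(\mathcal L_3\otimes\mathcal L_4),$$
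where in the second formula the two right-hand algebras act in the opposite order.

By Lemma 3.6, applied in both directions before specializing, $u^2\mathsf s$ defines morphisms between these two type D structures. Both composites equal $u^4$. Specializing and taking the box tensor product with $\mathcal X$ gives chain maps whose composites are homotopic to $(t^{\pm1}+c)^4$.

It remains to determine $c$. If $c=0$, the argument gives an isomorphism for untwisted $\mathbb F_2$ coefficients. Let $M_1$ be two copies of $T^3$, each with a ball removed, and excise along one fiber in each. Then $M_2$ is $T^3$ with two balls removed. Since $\dim\widehat{HF}(T^3)=6$ [OS2, Proposition 8.4], the two groups have dimensions $36$ and $12$. Hence $c=1$. Finally, $1+t^{-1}$ is a unit multiple of $1+t$, and we absorb this unit into $\Phi$. ∎

## 4 Applications

*Proof of Corollary 1.3.* Let $H_1,H_2$ be the two homology modules, and put $u=1+t$. They become isomorphic when $u$ is inverted, which gives the first assertion.

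Let $H_i'$ be the $u$-primary submodule of $H_i$. For each $j\geq0$, we have $u^{j+4}H_1'=\Psi(u^j\Phi H_1')$, which is a subquotient of $u^jH_2'$. Over a principal ideal domain, passing to a subquotient does not increase the number of generators. So the number of exponents greater than $j+4$ in the first list is at most the number greater than $j$ in the second. The same holds with the lists exchanged, and the claim follows. ∎

To pass from the hat version to the plus version we need one more lemma. For Novikov coefficients, compare Wu's adjunction inequality for the $U$-action [W].

We use the computation of the totally twisted group $\underline{HF}^+(T^3)$ in [OS2, Proposition 8.5]. This group is supported in the torsion $\mathrm{Spin}^c$ structure. Its lowest degree is $-1/2$, where it is the augmentation ideal of the group ring. In all higher degrees $H_2(T^3)$ acts trivially.

**Lemma 4.1.** *Let $Y$ be closed and connected. If $Y$ contains a torus $T$ with $t=\omega(T)\ne1$, then $U=0$ on $\underline{HF}^+(Y;\mathbb K_\omega)$. Consequently $\dim\widehat{\underline{HF}}(Y;\mathbb K_\omega)=2\dim\underline{HF}^+(Y;\mathbb K_\omega)$.*

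*Proof.* In $Y\times[0,1]$, take the union of a collar of $Y\times\{0\}$, a neighborhood $T\times D^2$ of $T\times\{1/2\}$, and a neighborhood of an arc joining them. This is a cobordism from $Y$ to $Y\#T^3$.

Apply the twisted composition law [OS3, Theorems 3.8 and 3.9]. In each $\mathrm{Spin}^c$ structure, the identity of $\underline{HF}^+(Y;\mathbb K_\omega)$ factors, up to a unit and $U$-equivariantly, through
$$H=\underline{HF}^+(Y\#T^3;\mathbb K[\tau^{\pm1}]).$$
Here $H_2(Y)$ acts through $\omega$, and the fiber of $T^3=T\times S^1$ acts by $\tau$. That fiber is homologous to $T$ in $Y\times[0,1]$, so the second map converts multiplication by $\tau$ into multiplication by $t^{\pm1}$. Since $t\ne1$, it suffices to show that $U$ vanishes on $H[(1+\tau)^{-1}]$.

Put $R'=\mathbb K[\tau^{\pm1},(1+\tau)^{-1}]$. After $1+\tau$ is inverted, the totally twisted group $\underline{HF}^+(T^3)$ is free of rank one and lies in a single degree. This remains true after changing coefficients to $R'$. Hence $\underline{HF}^\infty(T^3;R')=0$ in the torsion $\mathrm{Spin}^c$ structure, and $\underline{CF}^-(T^3;R')$ is a free resolution of $R'$ over $R'[U]$. Multiplication by $U$ on this resolution is null-homotopic.

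The connected sum formula [OS1, Theorem 6.2], [BG, Section 2.3] computes the Floer homology of $Y\#T^3$ from the tensor product of the two complexes over $R'[U]$. So $U$ vanishes on $H[(1+\tau)^{-1}]$, as required. The dimension formula follows from the exact sequence relating $\widehat{HF}$ and $HF^+$. ∎

*Proof of Corollary 1.4.* Remove one ball from each of the $k$ components of the cut-open manifold. By Lemma 4.1, the resulting sutured Floer groups have dimensions $2^k\dim\underline{HF}^+(Y_i;\mathbb K_{\omega_i})$. They are isomorphic by Theorem 1.2. ∎

*Proof of Corollary 1.5.* Put $t=\omega(T)$. Let $N(a,b)$ be $T^2\times I$ with two sutures of slope $a$ on one end and two of slope $b$ on the other. Twist it by $t$, and let $n(a,b)$ be the dimension of its sutured Floer homology.

If $a$ and $b$ meet once, then $N(a,b)$ is the Hopf link exterior with meridional sutures. It has a diagram with four generators, lying in four different $\mathrm{Spin}^c$ structures. So $n(a,b)=4$ in this case.

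Excision along the middle tori of $N(a,b)\sqcup N(a',b')$ gives
$$n(a,b)\,n(a',b')=n(a,b')\,n(a',b).$$
If $b$ and $b'$ meet once, choose $a'$ meeting each of them once. Then $n(a,b)=n(a,b')$ for every $a$. The Farey graph is connected, so $n(a,b)=4$ for all slopes.

Removing a ball from $M\setminus T$ doubles both sides of the desired formula. So we may assume that every component of $M\setminus T$ meets $\partial M$. For suitable slopes $a$ and $b$, excision of $M\sqcup N(a,b)$ along $T$ and the middle torus gives $(M_T,\gamma_T)$. Theorem 1.2 completes the proof. ∎

*Proof of Corollary 1.6.* Remove a ball from each $X_i$, and apply Corollary 1.5 to the tori one at a time. Together with Lemma 4.1, this gives
$$4^n\cdot2^k\dim\underline{HF}^+(Y;\mathbb K_\omega)=2^k\prod_i\dim\underline{SFH}(X_i,\gamma_i;\mathbb K_\omega),$$
which is the first formula.

For the second, choose meridional sutures. Let $L_i$ have $\ell_i$ components. We have $\ell_i\ge2$, because $\omega$ is nonzero on each boundary torus. By [OS4, Theorem 1.3], in each Alexander grading the dimension of $\widehat{HFL}(L_i)$ equals the absolute value of the Euler characteristic. The total dimension is $2^{\ell_i-1}\det L_i$.

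Twisting does not change Euler characteristics, so it cannot lower this dimension. It cannot raise the dimension either. Indeed, the twisted differential is a matrix over the subring $\mathbb F_2[\mathbb R]\subset\Lambda$, and the untwisted differential is its image under the augmentation. So the twisted differential has at least the same rank.

Thus the $i$-th factor is $2^{\ell_i-1}\det L_i$. Since $\sum\ell_i=2n$, the formula follows. ∎

**Proposition 4.2.**

1. *If $t\in R^\times$ and $1+t$ is not a unit, there is an excision with these values of $R$ and $t$ for which the two complexes are not homotopy equivalent.*
2. *Theorem 1.2 is false with $(1+t)^4$ replaced by $1+t$.*

*Proof.* Use the three-tori from the end of Section 3.

(1) Twist the fibers by $t$ and the other coordinate tori by $1$. Reduce modulo a maximal ideal containing $1+t$. The complexes become untwisted, and their homologies have dimensions $36$ and $12$.

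(2) Let $R=\mathbb F_2[t^{\pm1},x_1^{\pm1},y_1^{\pm1},x_2^{\pm1},y_2^{\pm1}]$. Twist the coordinate tori of the $j$-th component of $M_1$ by $(t,x_j,y_j)$, and those of $M_2$ by $(t,1,1)$. The complex of $M_2$ is extended from $\mathbb F_2[t^{\pm1}]$, so its homology modulo torsion is free.

Put $\mathfrak m_j=(1+t,1+x_j,1+y_j)$. The computation quoted before Lemma 4.1 shows that the homology of $M_1$ in its lowest degree is $\mathfrak m_1\otimes_R\mathfrak m_2$. Modulo torsion, this is the ideal $I=\mathfrak m_1\mathfrak m_2$.

If $\Psi\Phi\simeq1+t$, then multiplication by $1+t$ on $I$ factors through a free module. The ideal $I$ has height greater than one, so every homomorphism $I\to R$ is multiplication by an element of $R$. It follows that $1+t\in I$. This is impossible, because $I$ is contained in the square of the augmentation ideal of $R$. ∎
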